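# Upper-tail optimizers for large cliques have at most three blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chatterjee–Varadhan variational problem for the event that a dense random graph $G(n,p)$ has at least the $K_{d+1}$-density of a typical $G(n,r)$. Lubetzky and Zhao asked whether the optimizers of such problems are always bipodal (two-block). Lim, Im, Kim, Nam, and Yang proved this for regular graphs near the nonexceptional part of the phase boundary, and conjectured it everywhere. We prove a global result for all but finitely many cliques. There is an absolute constant $C_0$ such that, for $d\ge C_0$ and all $0<p<r<1$, every optimizer has at most three blocks, and every optimizer is bipodal if $p\le 1-C_0/d$. Thus, for each fixed $p$ and every sufficiently large clique, the question of Lubetzky and Zhao has an affirmative answer at every target density $r$. When $1-p$ is of order $1/d$, the proof rests on the sign regularity of the kernel $e^{-xy}$. For smaller $p$, it rests on a classification of the rows of an optimizer.

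## 1. Introduction

Let $G(n,p)$ be the Erdős–Rényi random graph, let $H$ be a fixed graph, and write $t(H,G)$ for the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. For $p<r<1$, consider the upper-tail event
$$
\mathcal E_{H,p,r}=\{t(H,G(n,p))\ge r^{|E(H)|}\}.
$$
Chatterjee and Varadhan [4] asked how unlikely this event is, and what the random graph looks like when it occurs.

When $p\to0$ and $r/p$ is fixed, both questions are well understood. The nonlinear large deviation theory of Chatterjee and Dembo [3] leads to a variational problem, which was solved asymptotically by Lubetzky and Zhao [15] for cliques and by Bhattacharya, Ganguly, Lubetzky, and Zhao [2] in general. The competing structures are a planted clique and a *hub*, that is, a small set of vertices joined to everything. Harel, Mousset, and Samotij [7] and Cook and Dembo [5] showed that these structures describe the conditioned graph.

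We consider the dense regime, where $p$ and $r$ are fixed. Here the cost per edge of changing the density from $p$ to $z$ is
$$
J_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}.
$$
For $d$-regular $H$, Lubetzky and Zhao [14] proved that the conditioned graph resembles $G(n,r)$ exactly when $(r^d,J_p(r))$ lies on the convex minorant of $x\mapsto J_p(x^{1/d})$. The remaining parameters form the *symmetry-breaking phase*. They asked whether the conditioned graph in that phase is always described by a two-block model [14, Section 7].

The closest earlier work is due to Lim, Im, Kim, Nam, and Yang [12]. Building on a theorem of Kenyon, Radin, Ren, and Sadun [10], they proved bipodality and uniqueness near every point of the phase boundary with $r\ne(d-1)/d$, and along a curve approaching the exceptional point. They conjectured bipodality throughout the symmetry-breaking phase [12, Conjecture 7.1], supported by experiments with the method of [11]. For entropy maximization under density constraints, finiteness of the number of blocks is known for stars [9], and the preprint [1] states it for almost all constraint values under regularity assumptions. We know of no published result that gives a specific bound on the number of blocks throughout the symmetry-breaking phase of a regular graph.

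Our contribution is such a bound for all sufficiently large cliques.

**Theorem 1.1 (Informal main result).** *There is an absolute constant $C_0$ with the following property. Let $H=K_{d+1}$ with $d\ge C_0$, and let $0<p<r<1$. Conditioned on $\mathcal E_{H,p,r}$, the graph $G(n,p)$ is typically close to a stochastic block model with at most three blocks. If $p\le1-C_0/d$, two blocks suffice.*

As $d\to\infty$, the symmetry-breaking phase exhausts the triangle $0<p<r<1$. The second assertion covers this whole triangle except for a corner of area $O(d^{-2})$. We call this corner the *critical window*, because it contains the exceptional point of [12], at which $1-p\sim e/d$.

The theorem does not settle the full conjecture. It says nothing about triangles or other small cliques, and it leaves open a third block inside the critical window. The proof uses compactness and gives no value for $C_0$.

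### 1.1. Chatterjee–Varadhan variational problem

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Put
$$
t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\prod_i dx_i,\qquad I_p(W)=\iint J_p(W(x,y))\,dx\,dy,
$$
and consider
$$
\Phi_H(p,r)=\min\{I_p(W):t(H,W)\ge r^{|E(H)|}\}.\tag{1.1}
$$
The following theorem connects (1.1) with the random graph. We write $\delta_\square$ for the cut distance.

**Theorem 1.2 ([4]; see also [14, Theorem 2.7]).** *The minimum in (1.1) is attained, and $\binom n2^{-1}\log\mathbb P(\mathcal E_{H,p,r})\to-\Phi_H(p,r)$. For each $\varepsilon>0$, conditioned on $\mathcal E_{H,p,r}$, the graph $G(n,p)$ is within cut distance $\varepsilon$ of a minimizer with probability $1-e^{-\Omega(n^2)}$.*

We say that $W$ *has at most $k$ blocks* if there is a measurable partition $B_1,\dots,B_k$ of $[0,1]$, with empty parts allowed, such that $W$ is almost everywhere constant on each $B_i\times B_j$. It is *bipodal* if it has at most two blocks. The precise form of Theorem 1.1 is obtained by combining Theorem 1.2 with the next statement.

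**Theorem 1.3.** *There is an absolute constant $C_0$ such that the following hold for $H=K_{d+1}$ with $d\ge C_0$ and all $0<p<r<1$.*

*(a) Every minimizer of (1.1) has at most three blocks.*

*(b) If $p\le1-C_0/d$, every minimizer of (1.1) is bipodal.*

In particular, the rate function $\Phi_H(p,r)$ is a minimum over eight real parameters, and over four in case (b).

### 1.2. Proof strategy

We study the *rows* $W(x,\cdot)$ of a minimizer. All rows maximize one functional. This is the "worth" principle of Radin and Sadun [16]. The functional is strictly supermodular, so the standard lattice argument [17] shows that the rows are totally ordered. Varying the amount of mass carried by each row then gives a second-order inequality, which is explicit for cliques because any two vertices are adjacent.

The rest of the proof depends on the size of $\kappa=d\log(1/p)$.

(i) *Bounded $\kappa$.* Optimality forces the vertices of a weighted random clique to have a concentrated empirical distribution. As a result, the rows can be labeled by positive numbers so that $-\log W$ is proportional to a small holomorphic perturbation of $e^{-xy}$. On any four points this kernel violates the second-order inequality. Holomorphy lets us treat rows that are arbitrarily close to one another.

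(ii) *Large $\kappa$.* The vertices of a weighted random clique are nearly uniform, either on all of $[0,1]$ or on a planted clique. This remains true when one vertex is prescribed, however rare its row is. We deduce that there are three classes of rows, and a contraction argument shows that each class contains at most one row. The second-order inequality forbids the presence of all three.

**Organization.** Section 2 fixes notation, and Section 3 derives the optimality conditions. Sections 4 and 5 treat bounded and large $\kappa$, respectively. Theorem 1.3 is deduced at the end of Section 5. Section 6 discusses what remains open. Two scalar lemmas are proved in Appendix A.

## 2. Preliminaries

From now on $H=K_{d+1}$ with $d\ge2$. We write $J=J_p$ and
$$
m=\binom{d+1}2,\qquad L=\log\frac1p,\qquad \kappa=dL,\qquad q=p^d=e^{-\kappa},\qquad \tau=r^d.
$$
Note that $q<\tau$ and $\frac12\min\{d,\kappa\}\le d(1-p)\le\kappa$.

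### 2.1. Graphons

We refer to [13] for background. A symmetric $[0,1]$-valued kernel on any standard probability space can be represented by a graphon with the same values of $I_p$ and $t(H,\cdot)$. Such kernels are therefore admissible competitors in (1.1).

As in [14], we use the generalized Hölder inequality.

**Theorem 2.1 (Finner [6]).** *Let $F_1,\dots,F_k$ be nonnegative functions on a finite product of finite measure spaces. Suppose that $F_i$ is a function of the coordinates in a set $S_i$, and that every coordinate belongs to exactly $d$ of the sets $S_i$. Then $\int\prod_iF_i\le\prod_i\|F_i\|_d$, where $\|F_i\|_d$ is computed on the coordinates in $S_i$.*

### 2.2. The relative entropy

The function $J$ is convex and increases on $[p,1]$ from $0$ to $L$. The inverse of $J'$ is
$$
\sigma(z)=\frac1{1+(e^L-1)e^{-z}}.
$$
It satisfies $\sigma'=\sigma(1-\sigma)$ and, for $z\ge0$,
$$
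\sigma(z)-p\le(1-p)z,\qquad 1-\sigma(z)\le(1-p)\min\{1,e^{L-z}\}.\tag{2.1}
$$
For $z\in[p,1]$, write $\bar z=(z-p)/(1-p)$. The inequality $1+x\le e^x$ gives
$$
z^d\le e^{-d(1-p)(1-\bar z)},\qquad z^d\le q\,e^{\kappa\bar z/p}.\tag{2.2}
$$
Let $\psi(u)=u+(1-u)\log(1-u)$. This function increases continuously from $0$ to $1$ on $[0,1]$.

**Lemma 2.2 (Entropy lower bound).** *For $z\in[p,1]$, we have $J(z)\ge L\psi(\bar z)\ge L\bar z^2/2$.*

The proof is in Appendix A.

## 3. Optimality conditions

The results of this section hold for every $d\ge2$. Fix a minimizer $W$, and put $I=I_p(W)$ and $W_x=W(x,\cdot)$.

We have $W\ge p$ almost everywhere, since otherwise $\max\{W,p\}$ would be feasible and cheaper. Also $t(H,W)=r^m$, since otherwise we could move $W$ slightly toward the constant $p$.

Let $\mu_k$ be the measure on $[0,1]^k$ with density $r^{-m}\prod_{i<j}W(x_i,x_j)$. Thus $\mu_{d+1}$ is a probability measure. For functions $f,g$ on $[0,1]$, write $f^{\otimes k}(x_1,\dots,x_k)=\prod_if(x_i)$ and define
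$$
P(f)=\int f^{\otimes d}\,d\mu_d,\qquad Q(f,g)=\int f^{\otimes(d-1)}g^{\otimes(d-1)}\,d\mu_{d-1},\qquad j(f)=\int_0^1J(f(y))\,dy.
$$
The kernel $Q$ is positive semidefinite, and
$$
P(f)=\int_0^1f(y)\,Q(f,W_y)\,dy.\tag{3.1}
$$
The one-point marginal of $\mu_{d+1}$ has density $\pi(x):=P(W_x)$. The two-point marginal has density $W(x,y)Q(W_x,W_y)$.

### 3.1. First-order conditions

**Lemma 3.1 (Euler–Lagrange equation).** *There is $\beta>0$ such that $J'(W(x,y))=\beta Q(W_x,W_y)$ almost everywhere. In particular, $W$ is bounded away from $1$.*

*Proof.* The derivative of $\log t(H,\cdot)$ at $W$ in a bounded symmetric direction $U$ is $m\iint Q(W_x,W_y)U(x,y)$. The kernel $Q(W_x,W_y)$ lies between two positive constants. Since $r<1$, the set $E_\delta=\{W\le1-\delta\}$ has positive measure for small $\delta>0$.

Suppose that $\{W=1\}$ has positive measure. Lower $W$ by $\varepsilon$ on that set, and raise it by $C\varepsilon$ on $E_\delta$. For large $C$ and small $\varepsilon$, the result is feasible. The first change saves a quantity of order $\varepsilon\log(1/\varepsilon)$, while the second costs $O(\varepsilon)$. This contradicts minimality, so $W<1$ almost everywhere.

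The Lagrange multiplier rule for perturbations supported on $E_\delta$ now gives the equation on $E_\delta$. The multiplier does not depend on $\delta$, because these sets are nested. It is positive because $W\ge p$ and $W\not\equiv p$. ∎

Define
$$
\mathcal L=I_p-\frac\beta m\log t(H,\cdot),\qquad b=\frac\beta d,\qquad A=b-I.
$$
We use the following principle three times. Let $W^\varepsilon$ be a family of kernels with $W^0=W$, such that $I_p(W^\varepsilon+\eta)$ and $t(H,W^\varepsilon+\eta)$ are smooth in $(\varepsilon,\eta)$ near $(0,0)$. By the implicit function theorem, some smooth $\eta(\varepsilon)$ restores the constraint $t=r^m$. By Lemma 3.1, $\partial_\eta\mathcal L$ vanishes at $(0,0)$. Minimality therefore gives the following two conditions.

- **(V1)** If the family is admissible for $\varepsilon\ge0$, then $\frac{d}{d\varepsilon}\mathcal L(W^\varepsilon)\ge0$ at $\varepsilon=0$.
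- **(V2)** If it is admissible for both signs of $\varepsilon$, and $t(H,W^\varepsilon)=r^m+O(\varepsilon^2)$, then $\frac{d^2}{d\varepsilon^2}\mathcal L(W^\varepsilon)\ge0$ at $\varepsilon=0$.

For (V2), note that $\eta(\varepsilon)=O(\varepsilon^2)$, so the correction changes $\mathcal L$ by only $O(\varepsilon^3)$.

**Lemma 3.2 (Rows are ordered maximizers).** *For every measurable $f:[0,1]\to[p,1]$,*
$$
bP(f)\le A+j(f).\tag{3.2}
$$
*Equality holds for $f=W_x$ for almost every $x$, and $A>0$. If equality holds for both $f$ and $g$, then $f\le g$ almost everywhere or $g\le f$ almost everywhere.*

*Proof.* By continuity, it suffices to prove (3.2) for $f$ bounded away from $1$. Multiply Lebesgue measure by $1-\varepsilon$, and add an atom of mass $\varepsilon$ with row $f$ and diagonal value $p$. At $\varepsilon=0$, the derivatives of $I_p$ and $\log t$ are $2(j(f)-I)$ and $(d+1)(P(f)-1)$. Since $\beta(d+1)/m=2b$, condition (V1) gives (3.2).

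The average of $bP(W_x)-j(W_x)$ over $x$ is $b-I=A$, so equality holds for almost every row. Taking $f\equiv p$ shows that $A>0$.

For the last assertion, put $F=\max\{f,g\}$ and $G=\min\{f,g\}$. Then
$$
F^{\otimes d}G^{\otimes d}=f^{\otimes d}g^{\otimes d},\qquad F^{\otimes d}\ge\max\{f^{\otimes d},g^{\otimes d}\}.
$$
Hence $F^{\otimes d}+G^{\otimes d}\ge f^{\otimes d}+g^{\otimes d}$, with strict inequality whenever $f(x_1)>g(x_1)$ and $f(x_2)<g(x_2)$. If $f$ and $g$ are incomparable, then $P(F)+P(G)>P(f)+P(g)$. Since $j(F)+j(G)=j(f)+j(g)$, one of $F,G$ would violate (3.2). ∎

We now choose a convenient version of $W$. Let $\mathcal R\subset L^1$ be the support of the distribution of $W_x$. By continuity, every $f\in\mathcal R$ gives equality in (3.2) and satisfies $f(y)=\sigma(\beta Q(f,W_y))$ almost everywhere. Thus $\mathcal R$ is totally ordered. For $f\le g$ in $\mathcal R$, the difference $P(g)-P(f)$ lies between two positive multiples of $\|g-f\|_1$. Hence $P$ identifies $\mathcal R$ with the support of the distribution of $\pi$.

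Under this identification, $\sigma(\beta Q)$ becomes a continuous increasing kernel $\widetilde W$, and $W(x,y)=\widetilde W(\pi(x),\pi(y))$ almost everywhere. Replace $\pi$ in this formula by its decreasing rearrangement. This changes neither the relevant integrals nor the number of blocks. We may therefore assume the following.

- The graphon $W$ is nonincreasing in each variable, and is a continuous function of $(\pi(x),\pi(y))$.
- Every value of $\pi$ lies in the support of its distribution.
- For *all* rows $f=W_x$ and $g=W_y$, writing $W(f,g)=W(x,y)$, we have
$$
Z(f,g):=J'(W(f,g))=\beta Q(f,g),\qquad bP(f)=A+j(f).\tag{3.3}
$$

It remains to bound the number of distinct rows.

**Lemma 3.3 (Contraction).** *Let $f\le g$ be rows. Suppose that, for every $y$, the inequality $\kappa z\min\{1,e^{L-z}\}\le\frac12$ holds for all $z\in[Z(f,W_y),Z(g,W_y)]$. Then $f=g$.*

*Proof.* Let $\Lambda=\sup_yd\log(g(y)/f(y))$, which is at most $\kappa$. By homogeneity, $Z(g,W_y)\le e^\Lambda Z(f,W_y)$. The derivative of $d\log\sigma(z)$ with respect to $\log z$ is $dz(1-\sigma(z))$. By (2.1), this is at most $\frac12$ on the given interval. Hence $\Lambda\le\Lambda/2$, and so $\Lambda=0$. ∎

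### 3.2. Variation of the block sizes

**Lemma 3.4 (Second-order inequality).** *Let $f_1,\dots,f_k$ be distinct rows. If $\sum_iu_i=\sum_iu_iP(f_i)=0$, then*
$$
\sum_{i,l}u_iu_l\,\bigl\{Z(f_i,f_l)-\log W(f_i,f_l)\bigr\}\le0.\tag{3.4}
$$

*Proof.* First let $u$ be a bounded function with $\int u=\int u\pi=0$. By (3.3), also $\int u(x)j(W_x)\,dx=0$. Replace Lebesgue measure by $(1+\varepsilon u)\,dx$. The relative entropy becomes
$$
I+\varepsilon^2\iint u(x)u(y)J(W(x,y))\,dx\,dy.
$$
The clique density is multiplied by
$$
1+m\varepsilon^2\iint u(x)u(y)W(x,y)Q(W_x,W_y)\,dx\,dy+O(\varepsilon^3).
$$
Thus (V2) gives $\iint u(x)u(y)\{J(W)-WJ'(W)\}\ge0$. Since $J(w)-wJ'(w)=\log(w/p)-J'(w)$ and $\int u=0$, this is the integral form of (3.4).

Now spread the mass $u_i$ uniformly over $\{x:|\pi(x)-P(f_i)|<\delta\}$, which has positive measure. Adjust $u_1$ and $u_2$ by $O(\delta)$ to restore the two constraints, and let $\delta\downarrow0$. ∎

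## 4. Optimizers in the critical window

This section treats bounded $\kappa$.

**Theorem 4.1.** *For every $C_1>0$ there is $d_1$ such that, if $d\ge d_1$ and $\kappa\le C_1$, every minimizer has at most three blocks.*

We first isolate the property of the limiting kernel that we need. We then show that $W$ is close to this kernel in a sufficiently strong sense.

### 4.1. The exponential kernel

For real nodes $s_1,\dots,s_4$, not necessarily distinct, let $\Delta_k$ be the divided difference at $s_1,\dots,s_{k+1}$. On the four-dimensional space $\mathcal V$ spanned by the functionals $\Delta_0,\dots,\Delta_3$, define the symmetric bilinear form
$$
\mathcal B(\lambda,\lambda')=\lambda_x\lambda'_y\,e^{-xy}.
$$
The subscripts indicate the variable on which each functional acts.

**Lemma 4.2 (A positive direction on four points).** *If all four nodes are positive, there is $\lambda=a_2\Delta_2+a_3\Delta_3$ with $\mathcal B(\lambda,\lambda)>0$.*

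*Proof.* We begin with the classical sign regularity of the exponential kernel [8]. The map $\lambda\mapsto\chi_\lambda(x):=\lambda_ye^{-xy}$ identifies $\mathcal V$ with the solution space $\mathcal X$ of the equation $\prod_i(\partial_x+s_i)\chi=0$. By Rolle's theorem, a nonzero element of $\mathcal X$ has at most three real zeros. Here and below, zeros are counted with multiplicity.

If $\lambda$ is in the kernel of $\mathcal B$, then $\chi_\lambda$ vanishes at all four nodes, so $\lambda=0$. Thus $\mathcal B$ is nondegenerate for all real nodes, and by continuity its signature does not depend on them. When all nodes are $0$, its matrix is diagonal with entries $(-1)^k/k!$. The signature is therefore $(2,2)$.

Now let the nodes be positive. Choose $\lambda_0\in\mathcal V$ with $\mathcal B(\lambda_0,\lambda)=\lambda(x)$ for all $\lambda$, where $\lambda(x)$ is the value of $\lambda$ on the identity function. Put $\chi=\chi_{\lambda_0}$. Then $\chi(x)-x$ vanishes at the four nodes, and
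$$
\mathcal B(\lambda_0,\lambda_0)=\lambda_0(x)=-\chi'(0).
$$
We claim that $\chi'(0)>1$. By Rolle's theorem, $\chi'-1$ has three zeros $0<\zeta_1\le\zeta_2\le\zeta_3$, and $\chi''$ has two zeros in $[\zeta_1,\zeta_3]$. The function $\chi$ is positive at the largest node, and both $\chi$ and $\chi'$ tend to $0$ at $+\infty$. Hence $\chi'$ attains a negative minimum on $[\zeta_3,\infty)$, at some point $\zeta>\zeta_3$. This is a third zero of $\chi''$.

Since $\chi''\in\mathcal X\setminus\{0\}$, it has no further real zeros. It is positive on $(\zeta,\infty)$, so it is negative on $(-\infty,\zeta_1)$. Therefore $\chi'(0)>\chi'(\zeta_1)=1$, as claimed.

It follows that $\mathcal B(\lambda_0,\lambda_0)<0$. The orthogonal complement of $\lambda_0$, which is $\{\lambda:\lambda(x)=0\}$, therefore has signature $(2,1)$. It contains a positive definite plane, and this plane contains a nonzero $\lambda$ with $\lambda(1)=0$. Finally, a functional in $\mathcal V$ that annihilates $1$ and $x$ is a combination of $\Delta_2$ and $\Delta_3$. ∎

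### 4.2. Concentration and rank-one reduction

In this subsection, $\kappa\le C_1$, $d$ is large in terms of $C_1$, and $W$ has at least two distinct rows. Constants may depend on $C_1$, but not on $d,p,r$, or $W$.

**Lemma 4.3 (Concentration).** *The quantities $\kappa$, $\beta$, $Q(\mathbf 1,\mathbf 1)$, and all values of $Z$ lie between two positive constants. Moreover, for each fixed $R$, uniformly over measurable $w:[0,1]\to\mathbb C$ with $|w|\le R$,*
$$
\int\exp\Bigl(-\frac1d\sum_{i=1}^{d-1}w(x_i)\Bigr)d\mu_{d-1}=Q(\mathbf 1,\mathbf 1)\exp\Bigl(-\int w\pi\Bigr)+O_R(d^{-1/2}).\tag{4.1}
$$

*Proof.* The marginal of $\mu_{d+1}$ on $d-1$ coordinates has density in $[q^2,1]$ with respect to $\mu_{d-1}$. Hence $1\le Q(\mathbf 1,\mathbf 1)\le q^{-2}$, and all values of $Z$ lie in $[q^2\beta,q^{-2}\beta]$. Since $L\le1$, Lemma 3.3 shows that this interval contains some $z$ with $\kappa ze^{1-z}>\frac12$. This forces $\kappa>\frac12$ and confines $z$ to a compact subset of $(0,\infty)$. As $q\ge e^{-C_1}$, the first assertion follows.

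Let $\phi$ be a bounded real function with $\int\phi\pi=0$, and put
$$
W^\varepsilon(x,y)=W(x,y)\exp\bigl(\varepsilon(\phi(x)+\phi(y))/d\bigr).
$$
Then $t(H,W^\varepsilon)=r^m\int\exp(\varepsilon\sum_i\phi(x_i))\,d\mu_{d+1}$. Condition (V2) gives
$$
\frac\beta m\int\Bigl(\sum_{i=1}^{d+1}\phi(x_i)\Bigr)^2d\mu_{d+1}\le\frac1{d^2}\iint(\phi(x)+\phi(y))^2\Bigl(WJ'(W)+\frac W{1-W}\Bigr).
$$
Here $W/(1-W)=e^{J'(W)}/(e^L-1)=O(d)$. The integral on the left is therefore $O(d\|\phi\|_\infty^2)$.

Apply this to the real and imaginary parts of $w-\int w\pi$. It shows that $d^{-1}\sum_{i\le d-1}w(x_i)-\int w\pi$ has norm $O_R(d^{-1/2})$ in $L^2(\mu_{d+1})$. By the density bound above, the same holds in $L^2(\mu_{d-1})$. This proves (4.1). ∎

Two rows may be much closer to each other than $d^{-1/2}$, so a pointwise approximation of $W$ would not suffice. The next lemma gives an approximation that also controls divided differences.

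**Lemma 4.4 (Holomorphic parametrization).** *There are a constant $C>1$, a function $\xi:[0,1]\to[1/C,C]$, and holomorphic functions $F(s,s')$ and $\Pi(s)$ on $|s|,|s'|<2C$, real at real arguments, with the following properties.*

*(i) If $W_x\ne W_y$, then $\xi(x)\ne\xi(y)$.*

*(ii) We have $-\log W(x,y)=L\,F(\xi(x),\xi(y))$, and $\pi(x)$ is a fixed positive multiple of $\Pi(\xi(x))$.*

*(iii) Uniformly on the domain, $F(s,s')=e^{-ss'}+O(d^{-1/2})$ and $\Pi(s)=s+O(d^{-1/2})$.*

*Proof.* On any fixed disc in $\mathbb C$, and for large $d$, the function
$$
\omega(z):=-d\log\sigma(z)=d\log\bigl(1+(e^L-1)e^{-z}\bigr)
$$
is holomorphic and equals $\kappa e^{-z}+O(1/d)$. We work in the Banach space of bounded measurable functions $[0,1]\to\mathbb C$. On any fixed ball of this space, and for large $d$, define the holomorphic functions
$$
X(z)=\bigl(\beta Q(\mathbf 1,\mathbf 1)\bigr)^{1/2}\exp\Bigl(-\int\omega(z(y))\pi(y)\,dy\Bigr),
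$$
$$
D(z,z')=\beta Q(\sigma\circ z,\sigma\circ z')-X(z)X(z').
$$
By (4.1), $D=O(d^{-1/2})$ on every fixed ball. Cauchy's estimate on a larger ball gives the same bound for its derivative.

Write $Z_x=J'\circ W_x$ and put $\xi(x)=X(Z_x)$. By Lemma 4.3, there is $C$ with $1/C\le\xi\le C$ and $|Z_x|\le C$. Equation (3.3) becomes
$$
Z_x(y)=\xi(x)\xi(y)+D(Z_x,Z_y).\tag{4.2}
$$
For $|s|<2C$ and large $d$, the map sending $z$ to the function $y\mapsto s\xi(y)+D(z,Z_y)$ is a contraction of the closed ball of radius $2C^2+1$. Its unique fixed point $z_s$ is a uniform limit of iterates. Hence it is holomorphic in $s$ and real for real $s$. It satisfies $z_s=s\xi+O(d^{-1/2})$.

By (4.2) and uniqueness, $Z_x=z_{\xi(x)}$. This proves (i). Now set
$$
F(s,s')=\frac1\kappa\,\omega\bigl(ss'+D(z_s,z_{s'})\bigr),\qquad \Pi(s)=\frac{\int\sigma(z_s(y))z_s(y)\,dy}{\int\xi}.
$$
Property (ii) follows from (4.2) and (3.1). Property (iii) follows from the estimates above, since $\sigma=1+O(1/d)$ on bounded sets. ∎

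### 4.3. Proof of the three-block theorem

*Proof of Theorem 4.1.* Suppose that there is a sequence of minimizers with $d\to\infty$ and $\kappa\le C_1$, each having at least four distinct rows. By Lemma 4.4(i), four such rows have distinct labels $s_1,\dots,s_4\in[1/C,C]$. The kernel $Z=\beta Q$ is positive semidefinite, so Lemmas 3.4 and 4.4(ii) give
$$
\sum_{i,l}u_iu_lF(s_i,s_l)\le0\qquad\text{whenever}\qquad\sum_iu_i=\sum_iu_i\Pi(s_i)=0.\tag{4.3}
$$
Pass to a subsequence along which the four labels converge. Their limits are positive, but may coincide. Let $a_2,a_3$ be the coefficients supplied by Lemma 4.2 at the limiting nodes.

At the actual nodes, define
$$
\lambda=a_2\Delta_2+a_3\Delta_3-\theta\Delta_1,\qquad\theta=\frac{a_2\Delta_2\Pi+a_3\Delta_3\Pi}{\Delta_1\Pi}.
$$
By Cauchy's integral formula, divided differences of a holomorphic function depend continuously on the nodes and on the function. Lemma 4.4(iii) therefore gives $\Delta_1\Pi\to1$ and $\theta\to0$. It also shows that $\lambda_s\lambda_{s'}F(s,s')$ converges to the positive number in Lemma 4.2.

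On the other hand, the actual nodes are distinct. Thus $\lambda$ is a combination of evaluations at $s_1,\dots,s_4$, and it annihilates both $1$ and $\Pi$. This contradicts (4.3). ∎

## 5. Optimizers below the critical window

We now treat large $\kappa$. No relation between $d$ and $\kappa$ is assumed, and $r\in(p,1)$ is arbitrary.

**Theorem 5.1.** *There is an absolute constant $C_1$ such that, if $\min\{d,\kappa\}\ge C_1$, every minimizer is bipodal. Moreover, each of its block densities $z$ satisfies $\bar z\le q^{1/5}$ or $\bar z\ge1-q^{1/64}$.*

Suppose that the theorem fails, and fix a sequence of counterexamples with $d\to\infty$ and $\kappa\to\infty$. All asymptotic notation in this section refers to this sequence and is uniform over the rows of $W$. Inequalities are asserted for all sufficiently late terms. We will often use
$$
d(1-p)\to\infty,\qquad p=q^{o(1)},\qquad\kappa=q^{-o(1)}.
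$$
The following consequences of Lemma 2.2 are proved in Appendix A.

**Lemma 5.2 (Scalar estimates).** *Fix $\eta\in(0,1)$. The following hold uniformly for $z\in[p,1]$.*

*(i) If $z^d\ge(1+\eta)q$ and $\bar z\le1-\eta$, then $z^{d/2}=o(\bar z^2)$.*

*(ii) If $J(z)\le(1-\eta)L$, then $z^d\le(1+o(1))q+o(1)J(z)/L$.*

*(iii) For all $z$, we have $z^d\le(1+o(1))(q+J(z)/L)$.*

*(iv) If $J(z)\le Lq^{1/4}$, then $z^d\le2q$.*

### 5.1. Localization of a random clique

Put $c=(I/L)^{1/2}$. The graphon equal to $1$ on $[0,\sqrt\tau]^2$ and to $p$ elsewhere is feasible and has cost $L\tau$. This comparison and the monotonicity of $W$ give
$$
c^2\le\tau,\qquad J(W(x,y))\le\frac{Lc^2}{xy}.\tag{5.1}
$$
Pass to a subsequence along which $q/\tau$ and $\tau^{-1}\iint_{[0,c]^2}W^d$ converge. Call the limits $\alpha_1$ and $\alpha_c$, respectively. Both are at most $1$. We say that the *scale* $\ell\in\{1,c\}$ is *active* if $\alpha_\ell=1$.

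If the scale $1$ is active, then $\tau\sim q$ and $c\to0$. If the scale $c$ is active, then monotonicity gives
$$
c^2\sim\tau,\qquad W(0.9c,0.9c)^d\to1.\tag{5.2}
$$

Fix $\varepsilon=10^{-3}$. A tuple of points is *$(\ell,\delta)$-uniform* if, for every $\theta\in[0,1]$, the proportion of its entries in $[0,\theta\ell]$ is within $\delta$ of $\theta$.

For an active scale $\ell$, define $P_\ell$ by restricting the integral for $P$ to $(\ell,\varepsilon)$-uniform tuples. Define $Q_\ell$ by restricting the integral for $Q$ to $(\ell,2\varepsilon)$-uniform tuples. For an inactive scale, put $P_\ell=Q_\ell=0$. Let $P_{\rm bad}$ and $Q_{\rm bad}$ be the contributions of the tuples that are counted at no active scale.

**Lemma 5.3 (Localization).** *Along a subsequence, there is $\gamma>0$ such that, for all rows $f,g$,*
$$
P_{\rm bad}(f)\le e^{-\gamma d}\,\frac{\|f\|_d^d}\tau,\qquad Q_{\rm bad}(f,g)\le\frac{e^{-\gamma d}}\tau\Bigl(\frac{\|f\|_d^d\,\|g\|_d^d}\tau\Bigr)^{1-1/d}.
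$$

*Proof.* Let $N=10^4$. Cut $[0,1]$ at the points $ic/N$ for $1\le i\le N$. If $\alpha_1>0$, cut it also at $q^{2/3}$, at $q^{1/4}$, and at the points $i/N$. Call the resulting intervals $B_i$ *cells*. Along a subsequence, the order of the cut points is fixed, the cell lengths converge, and the limits
$$
y_{il}=\lim\frac1\tau\iint_{B_i\times B_l}W^d
$$
exist. They are finite by Lemma 5.2(iii). For a probability vector $\nu$ on the cells, put
$$
\Xi(\nu)=\sum_{i,l}\nu_i\nu_l\log\frac{y_{il}}{\nu_i\nu_l}\in[-\infty,\infty).
$$
We claim that if $\Xi(\nu)\ge0$, then for some active scale $\ell$, the vector $\nu$ gives mass $1/N$ to each of the $N$ equal subintervals of $[0,\ell]$.

We use two observations. First, suppose that $\nu$ is supported on a set $\mathcal S$ of cells with $\sum_{i,l\in\mathcal S}y_{il}\le1$. By Jensen's inequality, $\Xi(\nu)\ge0$ then forces
$$
y_{il}=\nu_i\nu_l\qquad(i,l\in\mathcal S).\tag{5.3}
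$$
Second, for any fixed $\eta>0$, (5.1) gives $J(W)\le L/(1+\eta)$ on $(c,1]^2$, outside a square of area at most $\eta^2c^2$. Apply Lemma 5.2(ii) and let $\eta\downarrow0$. Since also $W^d\ge q$, we obtain
$$
y_{il}=\alpha_1\lim|B_i||B_l|\qquad\text{for cells contained in }(c,1].\tag{5.4}
$$

*The case $\alpha_1=0$.* By Lemma 5.2(iii), the sum of all $y_{il}$ is at most $1$, so (5.3) holds for all cells. By (5.4), $\nu$ is supported on $[0,c]$, and hence $\alpha_c=1$. Since $W\le1$ and $c^2\le\tau$, (5.3) shows that each of the $N$ subintervals has mass at most $1/N$. All these masses must equal $1/N$.

*The case $\alpha_1>0$.* Now $\tau=O(q)$ and $c=O(\sqrt q)$. Call $[0,q^{2/3}]$ the top, $(q^{2/3},q^{1/4}]$ the middle, and $(q^{1/4},1]$ the bottom. For two top cells, $y_{il}=0$ because $q^{4/3}=o(\tau)$. On the product of a middle cell and a bottom cell, (5.1) gives $J(W)=o(L)$, so $y_{il}=0$ by Lemma 5.2(ii). Thus $\Xi(\nu)>-\infty$ forces $\nu$ to be supported entirely on the middle or entirely on the bottom.

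On the bottom, the total of the $y_{il}$ is $\alpha_1$ by (5.4). Then (5.3) gives $\alpha_1=1$ and $\nu_i=\lim|B_i|$, as required. On the middle, the total is at most $1$ by Lemma 5.2(iii), and $y_{ii}=0$ for the middle cells beyond $c$ by (5.4). The argument of the first case therefore applies. This proves the claim.

Let $\mathcal K$ be the compact set of probability vectors at $\ell^1$-distance at least $\varepsilon/2$ from $\{\Xi\ge0\}$. By the claim, the vector of cell frequencies of every bad tuple lies in $\mathcal K$. Define $\Xi_\eta$ by replacing $y_{il}$ with $y_{il}+\eta$. These functions are continuous and decrease to $\Xi$ as $\eta\downarrow0$. By compactness, there are $\eta,\gamma>0$ with $\Xi_\eta\le-4\gamma$ on $\mathcal K$.

Let $k\in\{d-1,d\}$, and assign the $k$ coordinates to cells with frequency vector $\nu\in\mathcal K$. Apply Theorem 2.1 on the corresponding product of cells. In both $P$ and $Q$, each coordinate occurs in exactly $d$ factors. The factors $W$ contribute at most
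$$
\tau^{\binom k2/d}\exp\Bigl(\frac d2\sum_{i,l}\nu_i\nu_l\log(y_{il}+\eta)+O(1)\Bigr).
$$
The other factors contribute at most $\|f\|_d^d$ in $P$, and at most $\|f\|_d^{d-1}\|g\|_d^{d-1}$ in $Q$.

There are at most $\exp(-k\sum_i\nu_i\log\nu_i)$ assignments with frequency vector $\nu$. Multiplying by this number turns the exponential above into $\exp(\frac d2\Xi_\eta(\nu)+O(1))$. There are only polynomially many frequency vectors. Summing over them and dividing by $r^m=\tau^{m/d}$ gives both bounds. ∎

### 5.2. Three classes of rows

Call a row $f$ *light* if $bP(f)\le Lq^{0.9}$, and *heavy* otherwise.

**Lemma 5.4 (Bad tuples are negligible).** *Every heavy row $g$ satisfies $P_{\rm bad}(g)=o(P(g))$.*

*Proof.* By Lemma 5.3, it suffices to show that $\|g\|_d^d/\tau=O(d^2P(g))$. Lemma 5.2(iii) and (3.3) give
$$
\|g\|_d^d\le2(q+j(g)/L)\le4bP(g)/L.
$$
We are therefore done if $b=O(d^2L\tau)$. This holds when $A\le d^2I$, since $b=A+I$ and $I\le L\tau$.

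Suppose that $A>d^2I$. Then $P(g)\ge A/b\ge\frac12$, so we are also done if $\tau\ge1/(136d^2)$. Assume that $\tau<1/(136d^2)$, and put $\delta=1/(4d)$. By (3.3),
$$
\int_0^\delta\pi\le\delta+I/b\le\delta+d^{-2}.
$$
Hence, with $\mu_{d+1}$-probability at least $\frac12$, all coordinates exceed $\delta$. By (5.1) and Lemma 5.2(iii), $W(\delta,\delta)^d\le34d^2\tau$. Thus
$$
P(\mathbf 1)=\int\prod_{i\le d}W(x_i,x_{d+1})^{-1}\,d\mu_{d+1}\ge\frac1{68d^2\tau}\ge2.
$$
Finally, (3.2) gives $bP(\mathbf 1)\le A+L\le b+L$. Therefore $b\le2L/P(\mathbf 1)\le136d^2L\tau$. ∎

It follows that every heavy row $g$ satisfies $P_\ell(g)\ge P(g)/3$ for some active scale $\ell$. We call $g$ a *hub row* if this holds for $\ell=1$. Otherwise it holds for $\ell=c$, and we call $g$ a *clique row*.

**Lemma 5.5 (Shape of a heavy row).** *Let $g$ be a hub row and $\ell=1$, or a clique row and $\ell=c$. Then $g(0.9\ell)^d$ is bounded below by a positive absolute constant, and $j(g)\ge0.89L\ell$.*

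*Proof.* Put $a=bP(g)=A+j(g)$. Let $g'$ equal $1$ on $[0,\ell]$ and $g$ elsewhere. By (3.2), $bP(g')\le a+L\ell$.

For $0<\theta\le0.9$, an $(\ell,\varepsilon)$-uniform $d$-tuple has at least $(1-\theta-2\varepsilon)d$ entries in $(\theta\ell,\ell]$. At these entries $g\le g(\theta\ell)$ and $g'=1$. Comparing $P(g')$ with $P_\ell(g)\ge P(g)/3$ gives
$$
g(\theta\ell)^{(1-\theta-2\varepsilon)d}\ge\frac a{3(a+L\ell)}\ge\frac16\min\Bigl\{1,\frac a{L\ell}\Bigr\}.\tag{5.5}
$$
Take $\theta=\varepsilon$ and write $z=g(\varepsilon\ell)$. Since $a\ge Lq^{0.9}$, (5.5) gives $z^d\ge2q$. By monotonicity and Lemma 2.2, we also have $a\ge\varepsilon\ell L\bar z^2/2$. So (5.5) gives $z^{d/2}\ge\varepsilon\bar z^2/12$. Lemma 5.2(i) now forces $\bar z\ge\frac12$, and hence $a\ge\varepsilon L\ell/8$.

Taking $\theta=0.9$ in (5.5) proves the first assertion. By (2.2), the value $z'=g(0.9\ell)$ then satisfies $\bar z'=1-o(1)$. Lemma 2.2 gives $J(z')\ge(1-o(1))L$, which proves the second. ∎

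We record two further facts. First, every row $g$ satisfies
$$
bP_c(g)\le q^{-\varepsilon}(A+Lc).\tag{5.6}
$$
To see this, apply (3.2) to the function equal to $g$ on $[0,c]$ and to $p$ elsewhere. A $(c,\varepsilon)$-uniform $d$-tuple has at most $\varepsilon d$ entries beyond $c$, so the change loses at most a factor $q^\varepsilon$.

Second, if the scale $1$ is active, the lowest row $W_1$ is light. Indeed, $j(W_1)\le I=Lc^2=o(Lc)$, which is impossible for a heavy row by Lemma 5.5.

### 5.3. Edge densities between the classes

We next show that the classes of two rows determine whether $Z$ is very small or very large.

**Lemma 5.6 (Clique rows).** *Every clique row $g$ satisfies $\beta Q_c(g,g)\ge\kappa/32$. Consequently, $Z(g,g')\ge\kappa/32$ for all clique rows $g,g'$.*

*Proof.* Let $S=[0,0.9c]$. A $(c,\varepsilon)$-uniform $d$-tuple has a proportion at least $0.9-\varepsilon$ of its entries in $S$. Deleting one entry leaves a $(c,2\varepsilon)$-uniform tuple. By symmetry and the Cauchy–Schwarz inequality,
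$$
(0.9-\varepsilon)P_c(g)\le\int_SQ_c(g,W_y)\,dy\le Q_c(g,g)^{1/2}\Bigl(\iint_{S^2}Q(W_x,W_y)\,dx\,dy\Bigr)^{1/2}.
$$
By Lemma 5.5, the left side is at least $(A+Lc)/(4b)$. By (5.2), $W\ge\frac12$ on $S^2$. So (3.1) and (3.3) bound the double integral by
$$
2\int_S\pi\le\frac{2(Ac+I)}b=\frac{2c(A+Lc)}b.
$$
Hence $\beta Q_c(g,g)\ge d(A+Lc)/(32c)\ge\kappa/32$. The second assertion follows because the rows are ordered and $Z$ is increasing in each of them. ∎

**Lemma 5.7 (Hub rows).** *If $g$ is a hub row, then $Z(g,f)\ge\kappa/3$ for every row $f$.*

*Proof.* The scale $1$ is active, so $\tau\sim q$ and a light row exists. Thus $A\le Lq^{0.9}$ and $\beta=d(A+I)\le2\kappa q^{0.9}$. By (5.6), $bP_c(g)=o(L)$. Lemmas 5.4 and 5.5 then give $bP_1(g)\ge0.88L$. Counting the entries larger than $\varepsilon$ and using symmetry, we obtain
$$
\int_\varepsilon^1Z(g,W_y)\,dy\ge(1-2\varepsilon)\beta P_1(g)\ge0.87\kappa.\tag{5.7}
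$$

We must pass from this average to the lowest row $f=W_1$. For any row $f'\ge f$ and any $x$, the bounds $g\le1$ and $W\ge p$ give
$$
\begin{aligned}
q\{Q(g,f')-Q(g,f)\}&\le p\{Q(W_x,f')-Q(W_x,f)\}\\
&\le f'(x)Q(W_x,f')-f(x)Q(W_x,f).
\end{aligned}
$$
By (3.1) and (3.3), the integral of the last expression over $x$ is $P(f')-P(f)\le j(f')/b$. Therefore
$$
Z(g,W_y)\le Z(g,W_1)+\frac dq\,j(W_y).\tag{5.8}
$$

Since $\iint WJ'(W)=\beta$, monotonicity gives $J'(W)\le\beta/(p\varepsilon^2)\le q^{0.8}$ on $[\varepsilon,1]^2$. On that square, convexity and (2.1) give $J(W)\le(W-p)J'(W)\le Lq^{1.6}$. By the symmetry of $W$,
$$
\int_\varepsilon^1j(W_y)\,dy\le\frac I2+\frac12\iint_{[\varepsilon,1]^2}J(W)\le0.51Lq.
$$
Integrating (5.8) over $[\varepsilon,1]$ and using (5.7) gives $Z(g,W_1)\ge0.36\kappa$. Every other row is at least $W_1$, so the lemma follows. ∎

**Lemma 5.8 (Light rows).** *If $f$ is a light row and $g$ is a light row or a clique row, then $Z(f,g)\le q^{1/5}$.*

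*Proof.* Since $f$ is light, both $A$ and $j(f)$ are at most $Lq^{0.9}$, and $\beta P(f)\le\kappa q^{0.9}$. Moreover,
$$
j(g)\le bP(g)\le6Lq^{-\varepsilon}\sqrt\tau.\tag{5.9}
$$
This is immediate if $g$ is light, and follows from (5.6) if $g$ is a clique row. We bound the three contributions to $Q(f,g)$ separately.

*Bad tuples.* Lemma 5.2(iii) gives $\|f\|_d^d=O(q^{0.9})$ and $\|g\|_d^d=O(q^{-\varepsilon}\sqrt\tau)$. Also $\beta=d(A+I)\le2\kappa q^{-0.1}\tau$. Since $\tau\ge q$, Lemma 5.3 gives
$$
\beta Q_{\rm bad}(f,g)=O\bigl(\kappa q^{-0.1}q^{(0.4-\varepsilon)(1-1/d)}\bigr)\le q^{1/4}.
$$

*The scale $1$.* Suppose that this scale is active. Then $\tau\sim q$, and (5.9) gives $\varepsilon J(g(\varepsilon))\le Lq^{0.49}$. By Lemma 5.2(iv), $g(\varepsilon)^d\le2q$. In a $(1,2\varepsilon)$-uniform tuple, a proportion at least $1-3\varepsilon$ of the entries exceed $\varepsilon$. Hence $g^{\otimes(d-1)}\le q^{0.9}$ on such tuples. By (3.1), $Q(f,\mathbf 1)\le P(f)/q$. Thus
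$$
\beta Q_1(f,g)\le q^{-0.1}\beta P(f)\le\kappa q^{0.8}.
$$

*The scale $c$.* Suppose that this scale is active. A $(c,2\varepsilon)$-uniform tuple has at most $0.102d$ entries beyond $0.9c$. By (5.2), on such tuples $W_y^{\otimes(d-1)}\ge\frac12q^{0.102}$ for every $y\le0.9c$. Since $c\ge(1-o(1))\sqrt q$, (3.1) gives
$$
P(f)\ge0.45\,c\,p\,q^{0.102}Q_c(f,\mathbf 1)\ge q^{0.61}Q_c(f,g).
$$
Hence $\beta Q_c(f,g)\le\kappa q^{0.29}$. Adding the three bounds proves the lemma. ∎

### 5.4. Proof of the bipodality theorem

*Proof of Theorem 5.1.* By Lemmas 5.6–5.8, every value of $Z$ lies in one of the intervals $[0,q^{1/5}]$ ("small") and $[\kappa/32,\infty)$ ("large"), according to the following table.

| | light | clique | hub |
|---|---|---|---|
| **light** | small | small | large |
| **clique** | small | large | large |
| **hub** | large | large | large |

Together with (2.1), this gives the assertion about the block densities. On both intervals we have $\kappa z\min\{1,e^{L-z}\}\le\frac12$. Lemma 3.3 therefore shows that any two rows of the same class are equal.

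It remains to exclude the simultaneous presence of a light row $f$, a clique row $g$, and a hub row $h$. In that case both scales are active, so $c\sim\sqrt q$. By (5.9) and Lemma 5.5,
$$
bP(f)<bP(g)\le Lq^{0.49},\qquad bP(h)\ge0.89L.
$$
Thus $P(g)=(1-\theta)P(f)+\theta P(h)$ for some $0<\theta\le2q^{0.49}$. Apply Lemma 3.4 to the rows $f,g,h$ with coefficients $\theta-1,\,1,\,-\theta$. Since $|\log W|\le L$, it gives
$$
\beta\int\bigl(g^{\otimes(d-1)}-(1-\theta)f^{\otimes(d-1)}-\theta h^{\otimes(d-1)}\bigr)^2d\mu_{d-1}\le4L.\tag{5.10}
$$
Restrict this integral to $(c,2\varepsilon)$-uniform tuples. On these tuples, Lemma 5.5 gives $g^{\otimes(d-1)}\ge q^{0.11}$. Also $\varepsilon cJ(f(\varepsilon c))\le j(f)\le Lq^{0.9}$, so $f(\varepsilon c)^d\le2q$ by Lemma 5.2(iv), and hence $f^{\otimes(d-1)}\le q^{0.9}$. The term involving $h$ is at most $2q^{0.49}$.

The integrand is therefore at least $\frac12(g^{\otimes(d-1)})^2$ on these tuples. By Lemma 5.6, the left side of (5.10) is at least $\kappa/64=dL/64$. This is impossible for $d>256$.

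Hence the late terms of our sequence satisfy both conclusions of the theorem, contrary to their choice. ∎

*Proof of Theorem 1.3.* Take $C_1$ from Theorem 5.1, then take $d_1$ from Theorem 4.1, and put $C_0=\max\{C_1,d_1\}$. For $d\ge C_0$, the two theorems together cover all values of $\kappa$, which proves (a). If $p\le1-C_0/d$, then $\kappa\ge d(1-p)\ge C_1$, and Theorem 5.1 proves (b). ∎

## 6. Concluding remarks

For large cliques, the only case of the bipodality question left open is that of exactly three blocks with $1-p=O(1/d)$. The test used in Section 4 cannot exclude it, because Lemma 4.2 fails for three nodes. If all three nodes equal $s$, then
$$
\mathcal B(\Delta_2,\Delta_2)=\tfrac14(s^4-4s^2+2)e^{-s^2},
$$
which is negative at $s=1$. A natural next step is to vary the block sizes and the block densities together.

Lemmas 3.1–3.4 hold for every clique, including the triangle. We needed $d$ to be large in order to concentrate the empirical distribution of a random clique, in Lemmas 4.3 and 5.3. For other regular graphs of large degree there is a further difficulty: different parts of $H$ may occupy different parts of the graphon. It would be interesting to know whether a single absolute constant bounds the number of blocks for all regular graphs and all $0<p<r<1$.

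## References

[1] J. Alvarado, J. Ramon, and Y. Wang. Constrained multi-relational graphons with maximum entropy. arXiv:2607.22383, 2026.

[2] B. B. Bhattacharya, S. Ganguly, E. Lubetzky, and Y. Zhao. Upper tails and independence polynomials in random graphs. *Adv. Math.* 319, 2017.

[3] S. Chatterjee and A. Dembo. Nonlinear large deviations. *Adv. Math.* 299, 2016.

[4] S. Chatterjee and S. R. S. Varadhan. The large deviation principle for the Erdős–Rényi random graph. *European J. Combin.* 32, 2011.

[5] N. A. Cook and A. Dembo. Typical structure of sparse exponential random graph models. *Ann. Appl. Probab.* 34, 2024.

[6] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.

[7] M. Harel, F. Mousset, and W. Samotij. Upper tails via high moments and entropic stability. *Duke Math. J.* 171, 2022.

[8] S. Karlin. *Total Positivity, Vol. I.* Stanford University Press, 1968.

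[9] R. Kenyon, C. Radin, K. Ren, and L. Sadun. Multipodal structure and phase transitions in large constrained graphs. *J. Stat. Phys.* 168, 2017.

[10] R. Kenyon, C. Radin, K. Ren, and L. Sadun. Bipodal structure in oversaturated random graphs. *Int. Math. Res. Not.*, 2018.

[11] T. Kim, J. Baek, J. Lee, and H. Yang. Implicit neural representations for variational problems on graphons. arXiv:2610.32147, 2026.

[12] S. Lim, S. Im, T. Kim, K. Nam, and H. Yang. Bipodal optimizers in the upper-tail variational problem for regular subgraph densities. arXiv:2609.15222, 2026.

[13] L. Lovász. *Large Networks and Graph Limits.* American Mathematical Society, 2012.

[14] E. Lubetzky and Y. Zhao. On replica symmetry of large deviations in random graphs. *Random Structures Algorithms* 47, 2015.

[15] E. Lubetzky and Y. Zhao. On the variational problem for upper tails in sparse random graphs. *Random Structures Algorithms* 50, 2017.

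[16] C. Radin and L. Sadun. Emergence in graphs with near-extreme constraints. arXiv:2411.14556, 2024.

[17] D. M. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26, 1978.

## Appendix A. Proofs of the scalar estimates

*Proof of Lemma 2.2.* Write $u=\bar z$. Taylor's formula and the substitution $t=p+(1-p)uv$ give
$$
J(z)=\int_p^z\frac{z-t}{t(1-t)}\,dt=u^2\int_0^1\frac{1-v}{1-uv}\cdot\frac{1-p}{p+(1-p)uv}\,dv.
$$
The second factor is at least $(1-p)/(p+(1-p)v)$, which is decreasing in $v$ and has integral $L$. The first factor is nonincreasing in $v$. Chebyshev's integral inequality therefore gives
$$
J(z)\ge Lu^2\int_0^1\frac{1-v}{1-uv}\,dv=L\psi(u).
$$
The last integral is at least $\frac12$. ∎

*Proof of Lemma 5.2.* (i) For $d>4$, the derivative of $z^{d/2}/\bar z^2$ has the sign of $(d-4)z-dp$. Hence its maximum on the interval in question is attained at an endpoint.

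At the endpoint $\bar z=1-\eta$, (2.2) bounds the ratio by $e^{-d(1-p)\eta/2}/(1-\eta)^2=o(1)$. At the endpoint $z=p(1+\eta)^{1/d}$, we have $\bar z\ge p\log(1+\eta)/\kappa$. The ratio there is $O_\eta(q^{1/2}\kappa^2/p^2)=o(1)$.

(ii) By Lemma 2.2, $\bar z$ is bounded away from $1$ in terms of $\eta$. For every sufficiently small fixed $\eta'>0$, part (i) shows that either $z^d\le(1+\eta')q$, or
$$
z^d\le z^{d/2}=o(\bar z^2)=o(J(z)/L).
$$
Now let $\eta'$ tend to $0$ sufficiently slowly.

(iii) If $J(z)>(1-\eta)L$, then $z^d\le1\le J(z)/((1-\eta)L)$. Combine this with (ii), and let $\eta$ tend to $0$ sufficiently slowly.

(iv) Lemma 2.2 gives $\bar z\le\sqrt2\,q^{1/8}$. Thus $\kappa\bar z/p=o(1)$, and the second bound in (2.2) applies. ∎
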